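\documentclass[11pt]{article}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hs}{\mathcal H_{\mathrm{sym}}}
\newcommand{\Hp}{\mathcal H_{\mathrm{pair}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{Triangle Relation Planar Algebras in Every Rank:\\ Large Index, Classification, and Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, in every rank, the bi-commutative triangle relation subfactor planar algebras that have large index and no intermediate subfactor. For each $n$ there is a constant $C_n$ such that, at every index above $C_n$, exactly two of them have rank at most $n$: Temperley--Lieb, and the BMW planar algebra of quantum $Sp(4)$. The proof shows that in higher rank a large index forces a $2$-cycle in the fusion complex.

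We also determine the subfactor members of the two rank-five families of Li and Liu. Both families are fixed-point algebras of two-coloured Temperley--Lieb diagrams. They are positive exactly when their parameter is a Jones index value.
\end{abstract}

\section{Introduction}

The first invariant of a subfactor is its index \cite{JonesIndex}. A much finer one is the standard invariant, which Jones axiomatized as a planar algebra \cite{JonesPA}. Presentations by generators and skein relations measure the complexity of a planar algebra independently of its index. They offer a way to look for subfactors far beyond the range of the small-index classification.

Bisch and Jones began this search with a single $2$-box generator and $\dim P_3\le13$ \cite{BJ1,BJ2}, where the skein theory is Landau's exchange relation \cite{Landau}. Bisch, Jones and Liu treated dimension $14$ and found the BMW family of quantum $Sp(4)$ \cite{BJL}. Liu then classified singly generated Yang--Baxter relation planar algebras \cite{LiuYBR}. With several generators, the results depend on the \emph{rank} $n=\dim P_{2,\pm}$. Liu classified exchange relations in rank four \cite{LiuER}, and Lu and Liu reached rank five through a forest criterion \cite{LuLiu}.

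Li and Liu \cite{LiLiu} introduced the triangle relation (TR), which extends the $14$-dimensional skein theory to any number of generators. Within the Yang--Baxter class they characterized it by the vanishing of $H^2$ of a \emph{fusion complex}. By a computer enumeration they classified the bi-commutative TR planar algebras of rank at most five, and found two one-parameter families in rank five. The purpose of their program is to discover new planar algebras, one rank at a time.

Our aim is a classification that holds in all ranks at once. Every subfactor of finite index is a composition of subfactors without intermediate subfactors, so these are the basic objects. We call their planar algebras \emph{simple}. The two rank-five families are not simple. We show that, at large index, no number of generators produces a new simple TR subfactor planar algebra.

The main difficulty is that simplicity is lost in the limit. For example, the planar algebra of the three-dimensional representation of $SU_q(2)$ is simple, but as $q\to0$ its normalized fusion coefficients tend to those of a free product. A projection can thus be arbitrarily close to a biprojection without being one. We have to find a $2$-cycle in the fusion complex whose faces may carry arbitrarily small weight.

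The main reduction comes from the two largest scales of quantum dimension. One minimal projection carries almost all of the trace. Perron--Frobenius theory on the next scale then gives an alternative. Either some projection there fuses with every nontrivial projection to reach the largest one, which forces $n\le3$, or there is an approximate biprojection. In the second case a maximum principle, applied to the first-order failure of the biprojection identity, produces a $2$-cycle.

We rely on the cohomological criterion of \cite{LiLiu}. The use of the depth-three part of the principal graph follows \cite{LiuER,BJL}, and the estimate that isolates the largest projection is Gowers' quasirandomness argument \cite{Gowers}. No computer calculation enters the proof of Theorem~\ref{thm:main}.

\subsection{Classification at large index}

The following theorem is proved in Section~\ref{sec:class}.

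\begin{theorem}\label{thm:main}
For every $n\ge3$ there is a constant $C_n\ge16$ with the following property. At each index $\delta^2>C_n$ there are exactly two simple bi-commutative TR subfactor planar algebras of rank at most $n$:
\begin{enumerate}
\item the Temperley--Lieb planar algebra;
\item the BMW planar algebra of quantum $Sp(4)$, with $q>1$ and $\delta=q^4+q^2+q^{-2}+q^{-4}$.
\end{enumerate}
\end{theorem}

The proof concerns only $2$-boxes and $3$-boxes, so it also applies to the composition factors of a planar algebra that is not simple.

\begin{corollary}\label{cor:factors}
Let $N\subset M$ have a bi-commutative TR planar algebra of rank at most $n$. Let $N\subseteq Q\subset R\subseteq M$ be intermediate subfactors with none strictly between $Q$ and $R$. If $[R:Q]>C_n$, then the $2$-boxes of $Q\subset R$ generate one of the two planar algebras in Theorem~\ref{thm:main}, and this subalgebra contains all $3$-boxes of $Q\subset R$.
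\end{corollary}

The bound on the index cannot be dropped. For a prime $p$, the group subfactor of $\mathbb Z_p$ and, for odd $p$, the subgroup subfactor of $\mathbb Z_2\subset\mathbb Z_p\rtimes\mathbb Z_2$ are simple and satisfy triangle relations. They have index $p$ and ranks $p$ and $(p+1)/2$. We do not classify the examples of index at most $C_n$, and our arguments need positivity. The following question remains open.

\begin{question}
Is every simple bi-commutative TR subfactor planar algebra of rank at least four cyclic or dihedral?
\end{question}

\subsection{Positivity of the rank-five families}

The families $\Hs(a)$ and $\Hp(a)$ of \cite{LiLiu} are defined for $a\in\mathbb C\setminus\{0,1\}$ and have $\delta^2=4a$. Li and Liu left their positivity open, and asked which members come from Hopf algebras.

\begin{theorem}\label{thm:families}
Each of $\Hs(a)$ and $\Hp(a)$, with $\delta=2\sqrt a$, is a subfactor planar algebra if and only if
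\[
a\in\{4\cos^2(\pi/s):s=4,5,6,\dots\}\cup[4,\infty).
\]
For $a\ge4$, the planar algebra $\Hs(a)$ is that of a four-dimensional representation of the compact quantum group $SU_q(2)\wr\mathbb Z_2$, where $q+q^{-1}=-\sqrt a$.
\end{theorem}

So the self-dual family does come from a quantum group, once finite extensions are allowed. The two-coloured model used in the proof is close to Jaeger's expression of Hadamard spin model invariants through Jones polynomials of sublinks \cite{Jaeger}. See also \cite{JN} for the non-symmetric spin models.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} recalls fusion bialgebras and triangle relations. Section~\ref{sec:obstructions} proves four exact lemmas. Section~\ref{sec:large} combines them with an asymptotic analysis to bound the index in rank at least four. Section~\ref{sec:class} proves the results stated above.

\section{Preliminaries}\label{sec:prelim}

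\subsection{Fusion bialgebras and characters}

Let $P$ be an irreducible subfactor planar algebra with modulus $\delta>1$. We assume that $P$ is \emph{bi-commutative}: both $P_{2,+}$ and $P_{2,-}$ are commutative. Let $p_i$ ($i\in I$) and $p'_a$ ($a\in I'$) be their minimal projections, with unnormalized traces $d_i,d'_a\ge1$. The label $0$ denotes the Jones projection, and a bar denotes duality. Thus $|I|=|I'|=n$ and $\sum_id_i=\sum_ad'_a=\delta^2$.

Normalize convolution so that $p_0$ is its unit, and write $p_i*p_j=\sum_kN_{ij}^kp_k$. The Schur product theorem \cite[Theorem~4.1]{LiuER} gives $N_{ij}^k\ge0$. Hence
\[
w(k\mid i,j)=\frac{N_{ij}^kd_k}{d_id_j}
\]
is a probability distribution in $k$. It is symmetric in $i,j$, and Frobenius reciprocity gives
\begin{equation}\label{eq:frob}
w(k\mid i,j)=w(\bar k\mid\bar i,\bar j),\qquad
d_j\,w(k\mid i,j)=d_k\,w(j\mid\bar i,k),\qquad
w(0\mid i,\bar i)=1/d_i .
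\end{equation}
Write $ij$ for the support of $w(\,\cdot\mid i,j)$. This product of sets is associative and commutative, and $k\in ij$ if and only if $j\in\bar ik$.

The projection $p_i$ corresponds to an irreducible bimodule $X_i$ of dimension $d_i$. If $k\in ij$, multiplication in the larger factor gives a nonzero map $X_i\otimes X_j\to X_k$. Therefore
\begin{equation}\label{eq:dim}
k\in ij\quad\Longrightarrow\quad d_k\le d_id_j .
\end{equation}

Define $\lambda_a(i)$ by $\delta\F(p_i)=d_i\sum_a\lambda_a(i)p'_a$, where $\F$ is the one-click rotation. The functions $\lambda_a$ are the characters of the convolution algebra:
\begin{equation}\label{eq:char}
\sum_kw(k\mid i,j)\lambda_a(k)=\lambda_a(i)\lambda_a(j),\qquad
\lambda_a(\bar i)=\overline{\lambda_a(i)},\qquad |\lambda_a(i)|\le1,\qquad\lambda_0=1 .
\end{equation}
They form an orthogonal basis for the norm $\|f\|^2=\sum_xd_x|f(x)|^2$, with $\|\lambda_a\|^2=\delta^2/d'_a$. Equivalently, $U_{ax}=\delta^{-1}\sqrt{d'_ad_x}\,\lambda_a(x)$ is a unitary matrix. The operator $(M_if)(x)=\sum_yw(y\mid i,x)f(y)$ has eigenvalue $\lambda_a(i)$ on $\lambda_a$. It follows that
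\begin{gather}
w(y\mid i,x)=\sqrt{d_y/d_x}\,\sum_a\lambda_a(i)\,U_{ax}\overline{U_{ay}},\label{eq:spectral}\\
\sum_{x,y}d_x\,w(y\mid i,x)\,|\lambda_a(x)-\lambda_a(y)|^2=2\re\bigl(1-\lambda_a(i)\bigr)\,\|\lambda_a\|^2 .\label{eq:dirichlet}
\end{gather}

Intermediate subfactors correspond to biprojections \cite{Bisch}. If $H\subseteq I$ contains $0$ and $HH\subseteq H$, then $\sum_{i\in H}p_i$ is a biprojection \cite[Theorem~4.10]{LiuER}. So when $P$ is simple, the only such sets are $\{0\}$ and $I$. Simplicity is unchanged by reversing the shading.

\begin{lemma}\label{lem:simple}
Let $P$ be simple and $i\ne0$. Then $\delta^2\le n\,d_i^{\,n-1}$. If $d_i>1$, then $|\lambda_a(i)|<1$ for every $a\ne0$.
\end{lemma}

\begin{proof}
The sets $\{0,i\}^r$ increase strictly with $r$ until they are closed under products. Hence $\{0,i\}^{n-1}=I$, and \eqref{eq:dim} gives the first claim.

Suppose that $|\lambda_a(i)|=1$. By \eqref{eq:char}, the set $\{l:\lambda_a(l)=1\}$ is closed under products and contains $i\bar i$. Since $d_i>1$, we have $i\bar i\ne\{0\}$. The set is therefore $I$, and $a=0$.
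\end{proof}

\subsection{Triangle relations}

Let $\E\subseteq P_{3,+}$ be the span of the diagrams formed by two $2$-boxes joined along one string. There are three positions for such a diagram. We say that $P$ \emph{satisfies the triangle relation} if $P_{3,+}=\E$. By rotation, this condition is the same in both shadings. The TR planar algebras of \cite{LiLiu} are those that satisfy it and are generated by $2$-boxes. We do not assume generation until Section~\ref{sec:class}.

Call $(x,y,z)\in I^3$ a \emph{face} if $\bar z\in xy$. This condition is invariant under permutations. Up to dualizing one coordinate, these are the faces of the fusion complex.

We recall two facts from \cite[Sections~2.3 and 4.1]{LiLiu}. The triangle diagrams $T(i,j,k)\in p_iP_{3,+}p_k$ are mutually orthogonal, and $T(i,j,k)\ne0$ exactly when $i\in jk$. The space $\E$ is spanned by the sums of $T(i,j,k)$ over one of the three labels. These facts give the cohomological criterion in the following form.

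\begin{proposition}[\cite{LiLiu}]\label{prop:tr}
The planar algebra $P$ satisfies the triangle relation if and only if the nonzero triangles form a basis of $P_{3,+}$ and every function on the set of faces has the form
\[
(x,y,z)\longmapsto F_1(x,y)+F_2(y,z)+F_3(x,z).
\]
\end{proposition}

\section{Obstructions in the fusion complex}\label{sec:obstructions}

\subsection{Links and extreme labels}

In this subsection $P$ satisfies the triangle relation. The \emph{link} $L_k$ is the bipartite graph whose vertices are two copies of $I$, called rows and columns. It has an edge $[x,y]$ from row $x$ to column $y$ when $y\in kx$, that is, when $(k,x,\bar y)$ is a face.

\begin{lemma}\label{lem:forest}
If $k\ne l$, then $L_k$ and $L_l$ have no common cycle.
\end{lemma}

\begin{proof}
Suppose they have one. Let $\varphi$ be the indicator function of the face $(k,x_0,\bar y_0)$, where $[x_0,y_0]$ is an edge of the cycle. By Proposition~\ref{prop:tr}, the difference $\varphi(k,x,\bar y)-\varphi(l,x,\bar y)$ has the form $f(x)+g(y)$ on the edges of the cycle. Its alternating sum around the cycle is then $0$. By the choice of $\varphi$, that sum is $\pm1$.
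\end{proof}

Call a label $m\neq0$ \emph{full} if $\bar m=m$ and $mm=I$. Equivalently, $\bar m=m$ and $m\in im$ for every $i$.

\begin{lemma}\label{lem:extreme}
Let $m$ be full. Suppose that some $j\notin\{0,m\}$ satisfies $m\in ij$ for every $i\ne0$. Then $n\le3$.
\end{lemma}

\begin{proof}
If $k\in j\bar j$ and $k\notin\{0,m\}$, then the edges $[j,j]$, $[j,m]$, $[m,m]$, $[m,j]$ all belong to both $L_k$ and $L_m$. This contradicts Lemma~\ref{lem:forest}. Hence $|j\bar j|\le2$. We also have $|m\bar m|=n$ and $|m\bar j|\ge n-1$.

The triangle basis gives $\dim p_iP_{3,+}p_k=|i\bar k|$. Decompose $P_{3,+}$ into matrix algebras. In the basic construction summand $P_{2,+}e_2P_{2,+}$, every $p_i$ has rank one. Let $r_i$ be the vector of ranks of $p_i$ in the other summands. Then $|i\bar k|=1+\langle r_i,r_k\rangle$. The Cauchy--Schwarz inequality for $r_m$ and $r_j$ gives $(n-2)^2\le n-1$, so $n\le3$.
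\end{proof}

\begin{lemma}\label{lem:squares}
Let $m$ be full, let $H\subseteq I\setminus\{m\}$, and let $j=\bar j\in H$. Suppose that $j\in kj$ for all $k\in H$, and $m\in tj$ for all $t\notin H$. Then $k\bar k\subseteq H$ for all $k\in H$.
\end{lemma}

\begin{proof}
The triple $(j,j,j)$ is a face. Apply Proposition~\ref{prop:tr} and average over permutations. We obtain a symmetric function $F$ such that $F(x,y)+F(y,z)+F(x,z)$ equals $6$ on $(j,j,j)$ and $0$ on every other face.

The faces $(m,m,m)$ and $(x,m,m)$ give $F(x,m)=0$ for all $x$. The faces $(x,y,m)$ then give $F(x,y)=0$ whenever $m\in xy$. Using also the faces $(x,j,j)$ with $x\in H$, we find
\[
F(j,j)=2,\qquad F(x,j)=-1\quad(x\in H\setminus\{j\}),\qquad F(x,j)=0\quad(x\notin H).
\]

Suppose that $k\in H$ and $l\in k\bar k\setminus H$. Then $m\in lj\subseteq\bar k(kj)$, so some $t\in kj$ has $m\in\bar kt$. Dualizing gives $F(k,\bar t)=0$. The sum of $F$ over the face $(k,j,\bar t)$ is therefore $F(k,j)+F(\bar t,j)$. This lies in $\{4,2,1,-1,-2\}$, whereas it must be $0$ or $6$.
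\end{proof}

\subsection{Stochastic matrices on forests}

The \emph{support graph} of a square matrix $B$ joins row $x$ to column $y$ when $B(x,y)\ne0$.

\begin{lemma}\label{lem:normal}
Let $B$ be a finite stochastic matrix with a strictly positive invariant measure $\mu$. Suppose that $B$ is normal on $\ell^2(\mu)$ and that its support graph is a forest. If $B$ is not the identity, then $\tr(BB^*)>\tr B$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the number of components of the support graph. The matrix $BB^*$ is stochastic and positive semidefinite. It fixes the indicator function of the set of rows of each component, so $\tr(BB^*)\ge\kappa$.

We show that each component contains at most one diagonal edge. This gives $\tr B\le\kappa$, with equality only if each component contains a diagonal entry equal to $1$. By invariance of $\mu$, the edge of such an entry is a whole component. Equality would therefore force $B=1$.

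Write $x$ for a row and $x'$ for the column with the same label. By normality, two rows have a common neighbour exactly when the corresponding columns do. Hence the graph distance satisfies $\operatorname{dist}(x,z)=\operatorname{dist}(x',z')$.

Suppose that two distinct diagonal edges $xx'$ and $yy'$ lie in one component. Since $\operatorname{dist}(x,y)=\operatorname{dist}(x',y')$, exactly one of $x',y'$ lies on the path from $x$ to $y$. Say it is $x'$. Delete the edge $xx'$, and let $Y$ be the piece containing $x'$. It contains $y$ and $y'$. Every row $z\in Y$ satisfies
\[
\operatorname{dist}(z,y)<\operatorname{dist}(z,x)+\operatorname{dist}(x,y).
\]
The same inequality holds for $z',y',x'$, so $z'\in Y\setminus\{x'\}$. Thus the columns of $Y$ have $\mu$-mass at least $\mu_x$ more than the rows of $Y$.

Summing $\mu_zB(z,t)$ over the edges that meet $Y$ shows that this excess is exactly $\mu_xB(x,x)$. So $B(x,x)=1$, and $xx'$ is a whole component. This is a contradiction.
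\end{proof}

\section{Fusion bialgebras at large index}\label{sec:large}

\begin{theorem}\label{thm:bounded}
Fix $n\ge4$. The simple bi-commutative subfactor planar algebras of rank $n$ that satisfy the triangle relation have bounded index.
\end{theorem}

The proof occupies this section. Suppose that there is a sequence of such planar algebras with $\delta\to\infty$. We pass to subsequences finitely many times without comment. In particular, the label sets, dualities and supports are constant, so is every label that we choose, and every bounded quantity under discussion converges. Put $w_\infty=\lim w$. If $w_\infty(k\mid i,j)>0$, then $k\in ij$. The converse may fail.

Let $D$ be the least of the numbers $d_i$ and $d'_a$ with $i,a\ne0$. Lemma~\ref{lem:simple}, applied in both shadings, gives $D\to\infty$. Reversing the shading if necessary, we assume that
\begin{equation}\label{eq:side}
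D=d_{i_0}\quad\text{for some }i_0\in I\setminus\{0\}.
\end{equation}

\subsection{The two largest scales}

\begin{lemma}\label{lem:top}
There is a label $m$ with $d_m/\delta^2\to1$. It is full, and $w_\infty(m\mid i,m)=1$ for every $i$. If $d_*=\max_{i\ne m}d_i$, then
\begin{equation}\label{eq:norm}
\|\lambda_a\|^2\le(1+o(1))\,d_*\qquad(a\ne0).
\end{equation}
\end{lemma}

\begin{proof}
Call $i$ large if $\lim d_i/\delta^2>0$. For large $i$ and $a\ne0$ we have $|\lambda_a(i)|^2\le\delta^2/(d_id'_a)\to0$. So \eqref{eq:spectral} gives $w(y\mid i,x)=d_y/\delta^2+o(1)$ for all large $i,x,y$. If there were two large labels, their links would share a $4$-cycle, contrary to Lemma~\ref{lem:forest}.

Hence there is exactly one large label $m$, and $\bar m=m$. For $y\ne m$, equation \eqref{eq:frob} gives $w(y\mid i,m)\le d_y/d_m\to0$. Thus $w_\infty(m\mid i,m)=1$, and $m$ is full.

By \eqref{eq:spectral} and Lemma~\ref{lem:simple}, we have $w(m\mid i_0,m)=\sum_a\lambda_a(i_0)|U_{am}|^2<1$. Choose $y\in i_0m$ with $y\ne m$. Then $m\in\bar i_0y$, so $d_m\le Dd_*$ by \eqref{eq:dim} and \eqref{eq:side}. Since $\|\lambda_a\|^2\le\delta^2/D$ for $a\neq0$, this proves \eqref{eq:norm}.
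\end{proof}

Fix $j_*\ne m$ with $d_{j_*}=d_*$. For $x\ne m$ put $\mu_x=\lim d_x/d_*$, and let $\Lambda=\{x\ne m:\mu_x>0\}$. Since $d_*\ge D$, we have $0\notin\Lambda$. By \eqref{eq:frob}, the distribution $w_\infty(\,\cdot\mid i,x)$ is supported on $\Lambda\cup\{m\}$ for $x\in\Lambda$.

Join $x,y\in\Lambda$ when $w_\infty(y\mid i,x)>0$ for some $i$. This relation is symmetric. Let $C$ be the connected component of $j_*$, and put
\[
B_i=\bigl(w_\infty(y\mid i,x)\bigr)_{x,y\in C}.
\]
These matrices are substochastic. Because $w_\infty(m\mid i,m)=1$, they satisfy
\begin{equation}\label{eq:B}
B_iB_j=\sum_kw_\infty(k\mid i,j)B_k,\qquad B_i^*=B_{\bar i}\ \text{ on }\ell^2(C,\mu),\qquad B_m=0 .
\end{equation}
In particular they commute, and $\sum_iB_i$ is irreducible. Its Perron--Frobenius eigenvector $\phi>0$ is therefore a common eigenvector, say $B_i\phi=\chi(i)\phi$. We have
\begin{equation}\label{eq:chi}
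0\le\chi(i)=\chi(\bar i)\le1,\qquad\chi(m)=0,\qquad\sum_kw_\infty(k\mid i,j)\chi(k)=\chi(i)\chi(j).
\end{equation}
Define
\[
H=\{i\in I:\chi(i)=1\},\qquad J=\{x\in C:\phi(x)=\min\phi\}.
\]
The set $H$ contains $0$, omits $m$, and is closed under duality. By \eqref{eq:chi}, $w_\infty(\,\cdot\mid i,j)$ is supported on $H$ when $i,j\in H$. If $H\ne\{0\}$, it is the approximate biprojection mentioned in the introduction.

\begin{lemma}\label{lem:second}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] If $x\in J$ and $i\notin H$, then $w_\infty(m\mid i,x)>0$.
\item[\textup{(ii)}] If $x\in J$ and $i\in H$, then $w_\infty(\,\cdot\mid i,x)$ is supported on $J$.
\item[\textup{(iii)}] There is $b\in I'\setminus\{0\}$ with $\lambda_b(i)\to\chi(i)$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise row $x$ of $B_i$ has sum $1$. Then $\chi(i)\phi(x)=(B_i\phi)(x)\ge\phi(x)$, so $i\in H$.

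(ii) Since $B_i\phi=\phi$ and both $B_i$ and $B_i^*$ are substochastic,
\[
\sum_x\mu_x\phi(x)^2=\sum_{x,y}\mu_xB_i(x,y)\phi(x)\phi(y)
\le\sum_{x,y}\mu_xB_i(x,y)\frac{\phi(x)^2+\phi(y)^2}2\le\sum_x\mu_x\phi(x)^2 .
\]
Equality forces $B_i$ to be stochastic, and $\phi(x)=\phi(y)$ whenever $B_i(x,y)>0$.

(iii) Extend $\phi$ by zero to $I$. For $x\notin C$ and $y\in C$,
\[
d_x\,w(y\mid i,x)^2=d_y\,w(x\mid\bar i,y)\,w(y\mid i,x)=o(d_*).
\]
Here the first probability on the right tends to $0$ if $x\ne m$, and the second does if $x=m$. Hence $\|M_i\phi-\chi(i)\phi\|=o(\|\phi\|)$ for every $i$. Choose $b$ so that the component of $\phi$ along $\lambda_b$ has norm at least $\|\phi\|/\sqrt n$. Then $\lambda_b(i)\to\chi(i)$, and $b\ne0$ because $\chi(m)=0$.
\end{proof}

\subsection{Labels that fix the second scale}

\begin{lemma}\label{lem:disjoint}
We have $H\ne\{0\}$ and $H\cap J=\varnothing$.
\end{lemma}

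\begin{proof}
If $H=\{0\}$, then by Lemma~\ref{lem:second}(i) any $j\in J$ satisfies the hypothesis of Lemma~\ref{lem:extreme}. This contradicts $n\ge4$.

Suppose that $H\cap J\ne\varnothing$. By \eqref{eq:chi}, the restriction $\chi|_C$ is a nonzero nonnegative common eigenvector of the $B_i$. It is therefore a multiple of $\phi$. Its minimum is $1$, so $C\subseteq H$ and $\lambda_b(j_*)\to1$. Now \eqref{eq:norm} gives
\[
\sum_{x\ne j_*}d_x|\lambda_b(x)|^2=o(d_*).
\]
Thus $H\cap\Lambda=\{j_*\}$, so $J=\{j_*\}$ and $\bar j_*=j_*$. The same estimate shows that the characters $\lambda_b$ and $\overline{\lambda_b}$ are not orthogonal. Hence $\lambda_b$ is real.

By Lemma~\ref{lem:second}, the hypotheses of Lemma~\ref{lem:squares} hold with $j=j_*$. So $k\bar k\subseteq H$ for all $k\in H$. Choose $k$ to minimize $\lambda_b$ on $H$. Lemma~\ref{lem:simple} and the limit $\lambda_b(k)\to1$ give $0<\lambda_b(k)<1$. But then
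\[
\lambda_b(k)^2=\sum_lw(l\mid k,\bar k)\lambda_b(l)\ge\lambda_b(k),
\]
which is impossible.
\end{proof}

Put $\widehat J=J\cup\{m\}$. This set is disjoint from $H$. If $x\in\widehat J$ and $t\notin H$, then $m\in x\bar t$, by Lemma~\ref{lem:second}(i) and fullness of $m$. So $[x,t]$ and $[t,x]$ are both edges of $L_m$. Lemma~\ref{lem:forest} now gives the obstruction that we shall contradict:
\begin{equation}\label{eq:star}
\parbox{0.82\linewidth}{\emph{For $k\in H$, the link $L_k$ has no cycle in which every edge joins a label in $\widehat J$ to a label outside $H$.}}
\end{equation}

Define
\[
A=\{k\in H:w_\infty(x\mid k,x)=1\text{ for all }x\in J\}.
\]
This set is closed under duality by \eqref{eq:frob}. For $k\in A$, the link $L_k$ contains the edge $[x,x]$ for every $x\in\widehat J$.

\begin{lemma}\label{lem:A}
We have $A\ne\{0\}$.
\end{lemma}

\begin{proof}
For $k\in H$, restrict $B_k$ to $J$. By Lemma~\ref{lem:second}(ii) and \eqref{eq:B}, the restrictions are stochastic and normal, and they preserve $\mu$. Their support graphs are forests by \eqref{eq:star}.

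Choose $k\in H\setminus\{0\}$ for which $\tr(B_k|_J)$ is largest. Since $w_\infty(0\mid k,\bar k)=\lim1/d_k=0$, the product $B_kB_k^*$ is a convex combination of the $B_l$ with $l\in H\setminus\{0\}$. Its trace on $J$ is therefore at most $\tr(B_k|_J)$. Lemma~\ref{lem:normal} shows that $B_k|_J$ is the identity.
\end{proof}

\subsection{First-order analysis}

In the limit, the labels of $A$ fix each element of $\widehat J$. Simplicity prevents them from doing so exactly. The next lemma locates edges of $L_k$ that disappear in the limit. Call a pair $(x,y)$ \emph{admissible} if $x\in J$ and $y\in\widehat J\setminus\{x\}$.

\begin{lemma}\label{lem:first}
There are labels $k\in A$ and $l\notin A$ such that, for every admissible pair $(x,y)$,
\[
w_\infty(y\mid l,x)>0\ \Longrightarrow\ y\in kx,\qquad\qquad
w_\infty(y\mid\bar l,x)>0\ \Longrightarrow\ y\in\bar kx .
\]
\end{lemma}

\begin{proof}
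\emph{Step 1: the first-order scale.}
Let $G$ be the set of $a\ne0$ such that $\lambda_a(k)\to1$ for all $k\in A$. It contains $b$. Put
\[
\eta=\max\{|1-\lambda_a(k)|:a\in G,\ k\in A\}.
\]
Then $\eta\to0$, and $\eta>0$ by Lemmas~\ref{lem:simple} and~\ref{lem:A}.

Fix an admissible pair $(x,y)$, and write $\theta(l)=w(y\mid l,x)$. Since $x\neq y$, equation \eqref{eq:spectral} gives
\[
\theta(l)=\sum_{a\ne0}c_a\bigl(\lambda_a(l)-1\bigr),\qquad c_a=\sqrt{d_y/d_x}\;U_{ax}\overline{U_{ay}} .
\]
For $a\ne0$ we have $c_a=O(|U_{ax}|)$. This is clear if $y\in J$. If $y=m$, it follows from $|U_{am}|^2\le1-d_m/\delta^2\le nd_*/\delta^2$.

For $k\in A$ we have $\sum_a|U_{ax}|^2\lambda_a(k)=w(x\mid k,x)\to1$. Hence $U_{ax}\to0$ for $a\notin G\cup\{0\}$. The function
\[
r(l)=\re\sum_{a\in G}c_a\bigl(\lambda_a(l)-1\bigr)
\]
therefore satisfies $r(l)-\theta(l)\to0$ for every $l$, and $r(k)=O(\eta)$ for $k\in A$.

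Let $l\notin A$. By Lemma~\ref{lem:second}, some admissible pair has $w_\infty(y\mid l,x)>0$. So some $a\in G$ has $\lambda_a(l)\not\to1$. For $k,k'\in A$, equation \eqref{eq:char} gives
\[
w(l\mid k,k')\,\re\bigl(1-\lambda_a(l)\bigr)\le\re\bigl(1-\lambda_a(k)\lambda_a(k')\bigr)\le2\eta .
\]
Consequently the limits
\[
\xi(l\mid k,k')=\lim\,w(l\mid k,k')/\eta\qquad(k,k'\in A,\ l\notin A)
\]
are finite, and $w_\infty(\,\cdot\mid k,k')$ is supported on $A$.

Choose $a\in G$ and $k\in A$ attaining $\eta$. The sum $\sum_lw(l\mid k,k)(1-\lambda_a(l))=1-\lambda_a(k)^2$ has modulus $(2-o(1))\eta$. The terms with $l\in A$ contribute at most $\eta$. Hence
\begin{equation}\label{eq:leak}
\xi(l\mid k,k)=\xi(\bar l\mid\bar k,\bar k)>0\qquad\text{for some }k\in A,\ l\notin A .
\end{equation}

\emph{Step 2: two limiting identities.}
Fix an admissible pair again, and let $k,k'\in A$ be arbitrary. Multiplicativity of the characters and associativity of convolution give, respectively,
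\begin{align}
\sum_lw(l\mid k,k')\,r(l)&=r(k)+r(k')+O(\eta^2),\label{eq:r}\\
\sum_lw(l\mid k,k')\,\theta(l)&=\theta(k)\,w(y\mid k',y)+w(x\mid k,x)\,\theta(k')+v(k,k'),\label{eq:theta}
\end{align}
where
\[
v(k,k')=\sum_{t\ne x,y}w(t\mid k,x)\,w(y\mid k',t)\ge0 .
\]
Both $w(y\mid k',y)$ and $w(x\mid k,x)$ tend to $1$. Apply \eqref{eq:theta} with $k=k'$ chosen to maximize $\theta$ on $A$. We get $(2-o(1))\theta(k)\le\theta(k)+O(\eta)$. So $\theta=O(\eta)$ on $A$, and then $v=O(\eta)$.

Let $R$, $\Theta$ and $V$ be the limits of $r/\eta$, $\theta/\eta$ and $v/\eta$ on $A$. Put
\[
Z(k,k')=\sum_{l\notin A}\xi(l\mid k,k')\,w_\infty(y\mid l,x)\ge0 .
\]
Dividing \eqref{eq:r} and \eqref{eq:theta} by $\eta$ and passing to the limit gives
\begin{align}
R(k)+R(k')&=\sum_{l\in A}w_\infty(l\mid k,k')R(l)+Z(k,k'),\label{eq:R}\\
\Theta(k)+\Theta(k')+V(k,k')&=\sum_{l\in A}w_\infty(l\mid k,k')\Theta(l)+Z(k,k').\label{eq:Theta}
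\end{align}
In particular, $V$ is symmetric.

\emph{Step 3: $V(k,\bar k)=0$.}
Suppose not. Then there are $c>0$ and $t\notin\{x,y\}$ with
\begin{equation}\label{eq:via}
w(t\mid k,x)\,w(y\mid\bar k,t)\ge c\,\eta .
\end{equation}
We claim that $t\notin H$. If $t\in H$, then $\lambda_b(t)\to1$, whereas $\lambda_b(x)\to\chi(x)<1$. Equations \eqref{eq:dirichlet} and \eqref{eq:norm}, together with $\mu_x>0$, give $w(t\mid k,x)=O(\eta)$. Also $w(y\mid\bar k,t)\to0$, because $\bar k,t\in H$ and $y\notin H$. This contradicts \eqref{eq:via}.

Thus $t\notin H$, and $[x,t]$ and $[y,t]$ are edges of $L_k$. Apply the same argument to $V(\bar k,k)>0$. It gives $s\notin H\cup\{x,y\}$ such that $[s,x]$ and $[s,y]$ are edges of $L_k$. The six edges
\[
[x,t],\quad[y,t],\quad[y,y],\quad[s,y],\quad[s,x],\quad[x,x]
\]
form a cycle, contrary to \eqref{eq:star}.

\emph{Step 4: the maximum principle.}
Put $\Delta=R-\Theta$. Subtracting \eqref{eq:Theta} from \eqref{eq:R} gives
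\[
\Delta(k)+\Delta(k')=\sum_{l\in A}w_\infty(l\mid k,k')\Delta(l)+V(k,k').
\]
Taking $k=k'$ at a minimum of $\Delta$ shows that $\Delta\ge0$. Next take $k'=\bar k$, with $k$ chosen to maximize $\Delta(k)+\Delta(\bar k)$. The distribution $w_\infty(\,\cdot\mid k,\bar k)$ is invariant under duality, and $V(k,\bar k)=0$. So this maximum is at most half of itself, and $\Delta=0$.

Thus $R=\Theta\ge0$, and \eqref{eq:R} gives $2\Theta(k)\ge Z(k,k)$ for every $k\in A$. Take $k,l$ as in \eqref{eq:leak}. If $w_\infty(y\mid l,x)>0$, then $Z(k,k)>0$. Hence $\Theta(k)>0$ and $y\in kx$. The same argument applies to $\bar k,\bar l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $k,l$ be given by Lemma~\ref{lem:first}.

Suppose first that $l\notin H$, and take $x\in J$. Lemmas~\ref{lem:second}(i) and~\ref{lem:first} give $m\in kx$ and $m\in\bar kx$. So $[x,x]$, $[x,m]$, $[m,m]$, $[m,x]$ is a cycle in $L_k$.

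Suppose next that $l\in H\setminus A$. Then $B_l|_J$ is a stochastic matrix other than the identity, and it has a strictly positive invariant measure. It therefore has a directed cycle $x_1\to\dots\to x_s\to x_1$ through $s\ge2$ distinct labels. By Lemma~\ref{lem:first}, the edges $[x_i,x_{i+1}]$ belong to $L_k$. With the edges $[x_i,x_i]$ they form a cycle.

In both cases all labels on the cycle lie in $\widehat J$. This contradicts \eqref{eq:star}.
\end{proof}

\begin{remark}
For each support, the proof uses only finitely many polynomial equations and inequalities in $\delta$, the dimensions, the fusion coefficients and the characters. A bound on the index can therefore be computed by quantifier elimination. We have not estimated it.
\end{remark}

\section{Classification and examples}\label{sec:class}

\subsection{Simple planar algebras and composition factors}

We use the following classification \cite{BJ1,BJ2,BJL}. A subfactor planar algebra generated by a nontrivial $2$-box, with $\dim P_3\le14$, is one of:
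\begin{itemize}
\item a Fuss--Catalan planar algebra;
\item the planar algebra of $\mathbb Z_3$ or of $\mathbb Z_2\subset\mathbb Z_5\rtimes\mathbb Z_2$;
\item one depth-three BMW planar algebra, of index less than $6$;
\item the BMW planar algebra of quantum $Sp(4)$, with $\delta=q^4+q^2+q^{-2}+q^{-4}$.
\end{itemize}
In the last case $q$ is a root of unity or $q\ge1$. Every $q\ge1$ occurs, and $\delta$ determines the planar algebra.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_n\ge16$ bound the index in Theorem~\ref{thm:bounded} for all ranks from $4$ to $n$. A simple bi-commutative TR subfactor planar algebra of rank at most $n$ and index above $C_n$ then has rank $2$ or $3$.

In rank $2$ it is Temperley--Lieb. In rank $3$, the space $\E$ is spanned by the $14$ diagrams with at most two vertices, so the list above applies. Fuss--Catalan planar algebras are not simple. Since $\delta>4$, only $Sp(4)$ with $q>1$ remains.

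Conversely, both planar algebras exist for every $\delta>4$, are bi-commutative, and satisfy the triangle relation \cite{BJL}. Temperley--Lieb is simple. So is the $Sp(4)$ planar algebra, since a nontrivial biprojection in rank $3$ would generate a Fuss--Catalan planar algebra.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factors}]
The biprojection of $R$ is $\sum_{i\in K}p_i$ for a subset $K\subseteq I$. The fusion bialgebra of $N\subset R$ is the restriction to $K$, so it is bi-commutative and has rank at most $n$.

We have $\dim P_{3,+}=\sum_{i,j,k}\dim\operatorname{Hom}(X_i\otimes X_j,X_k)$, and this equals the number of faces. Hence each summand is $1$ if $k\in ij$, and $0$ otherwise. Restricting the sum to $K$ shows that the triangles span the $3$-boxes of $N\subset R$. The condition on functions in Proposition~\ref{prop:tr} passes to subsets of faces. So $N\subset R$ satisfies the triangle relation.

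Apply the same argument to the dual of $N\subset R$. It shows that $Q\subset R$ is bi-commutative, has rank at most $n$, and satisfies the triangle relation. Its $2$-boxes generate a simple TR planar algebra with the same $3$-boxes, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The two rank-five families}

In this subsection $a$ denotes the parameter. We recall from \cite[Section~5.4]{LiLiu} that $\Hs(a)$ and $\Hp(a)$ are TR planar algebras with dimensions $(1,a,a,2a-2,1)$. In both shadings, the matrix of $\delta\F$ is
\begin{equation}\label{eq:fourier}
\begin{pmatrix}
1&a&a&2a-2&1\\
1&r&-r&0&-1\\
1&-r&r&0&-1\\
1&0&0&-2&1\\
1&-a&-a&2a-2&1
\end{pmatrix},
\end{equation}
with $r^2=a$ for $\Hs$ and $r^2=-a$ for $\Hp$. The fusion complex has $35$ faces, or $34$ if $a=2$. A nondegenerate TR planar algebra is determined by its $2$-box data and Fourier matrices \cite[Section~4.2]{LiLiu}.

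\begin{proof}[Proof of Theorem~\ref{thm:families}]
\emph{Necessity.}
In both families, the sets $\{0,4\}$ and $\{0,3,4\}$ are closed under fusion. In a subfactor they give nested biprojections of traces $2$ and $2a$. The inclusion between them has index $a\ne1$, so Jones' theorem \cite{JonesIndex} applies.

\emph{The two-coloured model.}
Let $a$ lie in the stated set, and put $\ell=\sqrt a$. Let $\mathcal T$ be the unitary Temperley--Lieb--Jones category with symmetrically self-dual generator $\rho$ of dimension $\ell$. Let $\mathcal Q$ be the planar algebra of the object $(\rho\boxtimes1)\oplus(1\boxtimes\rho)$ of $\mathcal T\boxtimes\mathcal T$. It is positive, and is spanned by superpositions of a red and a blue Temperley--Lieb diagram. Counting diagrams shows that $\mathcal Q_1,\mathcal Q_2,\mathcal Q_3$ have dimensions $2,10,70$. If $a=2$, the last dimension is $68$.

Shade the diagrams, and give each region a sign that changes exactly across blue strings. There are two choices of signs. This produces a positive shaded planar algebra $\widetilde{\mathcal Q}$ with modulus $2\ell$ and $\widetilde{\mathcal Q}_{k,\pm}=\mathcal Q_k\oplus\mathcal Q_k$.

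Let $\sigma_+$ reverse the signs of the unshaded regions, and let $\sigma_-$ reverse those of the shaded regions. Each exchanges the two colours. Let $\varepsilon$ multiply a diagram by $-1$ for each crossing. It is well defined because the boundary colours determine the parity of the number of crossings. These are commuting $*$-automorphisms.

Let $\mathcal R$ be the fixed-point algebra of $\langle\sigma_+,\sigma_-\rangle$ in the symmetric case, and of $\langle\sigma_+\varepsilon,\sigma_-\rangle$ in the paired case. Then $\mathcal R_{0,\pm}=\mathbb C$. For $k\geq1$, each group acts freely on the boundary signs of $k$-boxes. So $\mathcal R$ is a subfactor planar algebra, and its $1$-, $2$- and $3$-box spaces have dimensions $1$, $5$ and $35$. If $a=2$, the last dimension is $34$.

\emph{Identification.}
Let $1_s$ and $1_d$ be the sums of the identity $2$-boxes whose strings have the same colour and different colours, respectively. Define $E_s$ and $E_d$ in the same way from the cup-cap diagram. At a crossing, opposite regions have opposite signs. Let $C_{xy}$ be the crossing whose left region has sign $x$ and whose top region has sign $y$. Then $C_{xy}^*=C_{x,-y}$. Put
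\[
u=\sum_{x,y}C_{xy}\quad\text{(symmetric case)},\qquad\qquad
u=\sum_{x,y}x\,C_{xy}\quad\text{(paired case)}.
\]
In both cases $u\in\mathcal R_{2,+}$ is self-adjoint and $u^2=1_d$. The minimal projections of $\mathcal R_{2,+}$ are
\[
p_0=\frac{E_s+E_d}{2\ell},\quad p_1=\frac{1_d+u}2,\quad p_2=\frac{1_d-u}2,\quad p_3=1_s-\frac{E_s}\ell,\quad p_4=\frac{E_s-E_d}{2\ell}.
\]

Put $\kappa=1$ in the symmetric case and $\kappa=\sqrt{-1}$ in the paired case. The element $u'=\kappa^{-1}\F(u)$ is self-adjoint, with $u'^2=1_d$ and $\F(u')=\kappa u$. Define $p'_i$ from $u'$ by the same formulas. The rotation $\F$ exchanges $1_s$ with $E_s$, and $1_d$ with $E_d$. Hence
\begin{align*}
\delta\F(p_1),\ \delta\F(p_2)&=a(p'_0-p'_4)\pm\kappa\ell\,(p'_1-p'_2),\\
\delta\F(p_3)&=(2a-2)(p'_0+p'_4)-2p'_3,\\
\delta\F(p_4)&=p'_0-p'_1-p'_2+p'_3+p'_4 .
\end{align*}
The same formulas hold in the other shading. This is \eqref{eq:fourier} with $r=\kappa\ell$.

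The Fourier matrices determine convolution, so $\mathcal R$ has the fusion complex of the corresponding family. Its number of faces equals $\dim\mathcal R_3$. By Proposition~\ref{prop:tr}, $\mathcal R$ satisfies the triangle relation.

Inserting $1_s$ or $1_d$ between two strings that border a common region fixes their relative colour. So every orbit sum of diagrams can be built from $1_s$, $1_d$ and $u$, and $\mathcal R$ is generated by $2$-boxes. Uniqueness now identifies $\mathcal R$ with $\Hs(a)$ or $\Hp(a)$.

Finally, let $a\ge4$. Then $\mathcal T=\operatorname{Rep}SU_q(2)$ with $q+q^{-1}=-\ell$. In the symmetric case, $\mathcal R$ is the subalgebra of $\mathcal Q$ fixed by the exchange of colours. This is the planar algebra of the representation of $SU_q(2)\wr\mathbb Z_2$ induced from $\rho\boxtimes1$.
\end{proof}

\end{document}
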